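# Refining Planning Tasks to One Precondition per Action: Two Effects or Three Values Give PSPACE-Completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study classical planning when every action has a single precondition. Bylander showed in 1994 that plan existence is then PSPACE-complete if actions may have arbitrarily many effects. For a fixed number of effects, only NP-hardness has been known. We prove that the problem is PSPACE-complete for Boolean variables and *two* effects, and for *one* effect when variables have three values. If the precondition must be a positive literal, three effects suffice. The proofs use *refinement mappings*, which implement each step of a high-level system by a sequence of low-level steps. We show that every planning task compiles into each of the three classes with polynomial growth in size and plan length, and that each class contains tasks with $n$ variables whose shortest plans have length $2^{\Omega(n)}$. Together with known results, this settles plan existence for all bounds of $p\ge1$ preconditions, $e\ge1$ effects and $d\ge2$ values, except for $(p,e,d)=(1,1,2)$, which we leave open.

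## 1. Introduction

Planning is PSPACE-complete, and a basic question is how simple actions must become before this changes. Bylander [6] approached it by counting preconditions and effects. He proved PSPACE-completeness for two preconditions and two effects, for one effect and arbitrarily many preconditions, and for one precondition and arbitrarily many effects. Jonsson, Jonsson and Lööw [10] later proved it for two preconditions and one effect.

The case of one precondition and a fixed number of effects has remained. The classification of Bäckström et al. [3, Table 1] records only NP-hardness for one effect, for two effects, and for every larger constant. Edelkamp et al. [8] have recently studied the Boolean one-effect case and given evidence that its shortest plans have polynomial length. The obstacle to a hardness proof is that an action with one precondition cannot test a conjunction. Testing the conjuncts one after another does not obviously help, since the first may become false before the second is tested.

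In this paper, we show that two effects, or three values, are enough to overcome this obstacle.

| Actions | 1 effect | 2 effects | fixed $e\ge3$ | unbounded |
|---|---|---|---|---|
| 1 positive precondition, Boolean | polynomial [6] | open | **PSPACE-c.** | PSPACE-c. |
| 1 precondition, Boolean | open | **PSPACE-c.** | **PSPACE-c.** | PSPACE-c. [6] |
| 1 precondition, $d\ge3$ values | **PSPACE-c.** | **PSPACE-c.** | **PSPACE-c.** | PSPACE-c. [6] |
| $p\ge2$ preconditions | PSPACE-c. [10] | PSPACE-c. [6] | PSPACE-c. [6] | PSPACE-c. [6] |

*Table 1. Plan existence. Bold entries are proved here. We do not resolve the two entries marked open.*

We phrase our reductions in terms adapted from the work of Banihashemi, De Giacomo and Lespérance [5] on abstraction of action theories. They relate two theories by mapping high-level fluents to low-level formulas and high-level actions to low-level programs. They use this to make reasoning easier. We go in the opposite direction, starting from an arbitrary task and refining it until its actions are almost trivial. The low-level actions are then too weak to force the planner to follow the intended programs. We therefore allow deviations, and ensure that each one is either harmless or can never be repaired.

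The rest of the paper proceeds as follows. Section 2 fixes notation, and Section 3 introduces our refinement mappings. Section 4 reduces all interaction to a single component, the *fork*. Section 5 explains how one-precondition actions move tokens. Sections 6 and 7 implement forks with three values and with two effects. Section 8 derives the complexity results, Section 9 discusses related work, and Section 10 concludes. All proofs are in the appendix.

## 2. Preliminaries

**Planning Tasks.** We use finite-domain variables, as in SAS⁺ [3, 4]. A *fact* is a variable together with one of its values. Two facts *clash* if they give different values to the same variable. A *partial state* is a set of facts without a clash, and a *state* is a partial state that assigns every variable.

A *task* $\Pi=\langle V,A,I,G\rangle$ has variables $V$, actions $A$, an initial state $I$ and a partial state $G$, the goal. Each action $a$ is given by partial states $\mathrm{pre}(a)$ and $\mathrm{eff}(a)$. It is applicable in a state $s$ if $\mathrm{pre}(a)\subseteq s$. The resulting state consists of $\mathrm{eff}(a)$ and the facts of $s$ on the remaining variables. A *plan* is an applicable sequence leading from $I$ to a state that contains $G$. We write $\mathrm{len}(\Pi)$ for the length of a shortest plan, or $\infty$ if there is none.

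Let $\mathcal P(p,e,d)$ be the class of tasks whose actions have at most $p$ preconditions and $e$ effects, and whose variables have at most $d$ values. A condition on a variable that the action changes counts as a precondition. The case $d=2$ is propositional STRIPS with negative preconditions. Let $\mathcal P^+(p,e)$ be the subclass of $\mathcal P(p,e,2)$ in which all preconditions are positive.

Plan existence is in PSPACE, with or without a bound on plan length, because a plan can be guessed one action at a time.

**Conflict Systems.** A *transition system* is a directed graph whose vertices are called states and whose arcs are called moves. We write $\mathrm{dist}(s,t)$ for the length of a shortest path from $s$ to $t$.

A *conflict system* consists of:

- finitely many *tokens*, each with its own finite set of *places*, these sets being disjoint;
- for each token, a set of directed *arcs* between its places;
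- a set of *conflicts*, which are unordered pairs of places of different tokens.

A state is a set that contains exactly one place of each token and no conflicting pair. A move leads from one state to another by sending one token along one arc.

**Example.** A truck has arcs $\mathit{quay}\to\mathit{bridge}\to\mathit{town}$. Two boats move back and forth between $\mathit{dock}_j$ and $\mathit{chan}_j$, for $j=1,2$. The place $\mathit{bridge}$ conflicts with both $\mathit{chan}_1$ and $\mathit{chan}_2$, but the boats may use the channel together. Going from $\{\mathit{quay},\mathit{chan}_1,\mathit{chan}_2\}$ to $\{\mathit{town},\mathit{chan}_1,\mathit{chan}_2\}$ takes six moves. Written directly as an action, the move onto the bridge has three preconditions. ∎

## 3. Refinement Mappings

Let $H$ and $L$ be transition systems, viewed as the high level and the low level.

**Definition 1.** A *refinement mapping of cost $c$* from $H$ to $L$ is a pair $(\gamma,\alpha)$. Here $\gamma$ maps states of $H$ to states of $L$, and $\alpha$ is a partial map in the other direction with $\alpha(\gamma(h))=h$. States in the domain of $\alpha$ are called *regular*. We require:

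- **(R1)** For every move $h\to h'$ of $H$, there is a path of length at most $c$ from $\gamma(h)$ to $\gamma(h')$.
- **(R2)** For every move $l\to l'$ between regular states, either $\alpha(l)=\alpha(l')$ or $\alpha(l)\to\alpha(l')$ is a move of $H$.
- **(R3)** A path of $L$ that starts and ends in regular states passes only through regular states.

The map $\alpha$ plays the role of the formulas assigned to high-level fluents in [5], and the paths in (R1) play the role of the programs. The bisimulations of [5] compare a high-level action with a complete run of its program. A reduction must also account for low-level behavior that follows no program. Conditions (R2) and (R3) do this: the low level may become meaningless, but only irreversibly.

**Lemma 2.**

(a) For a refinement mapping of cost $c$, all regular states $l,l'$ and all states $h,h'$ of $H$ satisfy
$$\mathrm{dist}(\alpha(l),\alpha(l'))\le\mathrm{dist}(l,l'),\qquad \mathrm{dist}(\gamma(h),\gamma(h'))\le c\cdot\mathrm{dist}(h,h').$$

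(b) Refinement mappings compose, and their costs multiply.

Our first refinement shows that conflict systems are fully general.

**Theorem 3.** Given a task with variables $V$, one can construct in polynomial time a conflict system and a refinement mapping of cost $2|V|+4$ from the state space of the task to that system.

## 4. Fork Systems

We next reduce arbitrary conflicts to two local patterns.

A *fork* consists of three tokens: a *stem* $s$ and two *prongs* $r,r'$. Each of them, say $t$, has two places $\mathrm{in}(t)$ and $\mathrm{out}(t)$, with arcs in both directions. We say that $t$ is *inside* or *outside* accordingly. The place $\mathrm{in}(s)$ conflicts with $\mathrm{in}(r)$ and $\mathrm{in}(r')$, and these three places have no other conflicts. In particular, the prongs may be inside together.

A *fork system* is a conflict system whose tokens are divided into forks and *main* tokens, such that every out-place and every place of a main token is in at most one conflict. We call these conflicts *links*, and we require each link to contain at least one out-place.

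Let $\Gamma$ be a conflict system. We construct a fork system $\Phi(\Gamma)$ whose main tokens, with their places and arcs, are those of $\Gamma$. The conflicts of $\Gamma$ are replaced as follows. A place $p$ with $k$ conflicts receives a *chain* of $k$ forks $(s_i,r_i,r_i')$, $1\le i\le k$, one for each of its conflicts. The links are:

1. $p$ with $\mathrm{out}(s_1)$, if $k\ge1$;
2. $\mathrm{out}(r_i')$ with $\mathrm{out}(s_{i+1})$, for $1\le i<k$;
3. for each conflict $\{p,q\}$ of $\Gamma$, the out-places of the first prongs of the two forks assigned to it, one in the chain of $p$ and one in the chain of $q$.

A chain is *open* if all its stems are inside and all its prongs are outside. It is *closed* if all its stems are outside and all its prongs are inside. A token on $p$ forces the chain of $p$ to be open, and the chains of conflicting places cannot both be open.

**Theorem 4.** If every place of $\Gamma$ has at most $\Delta$ conflicts, there is a refinement mapping of cost $6\Delta+1$ from $\Gamma$ to $\Phi(\Gamma)$. Every state of $\Phi(\Gamma)$ is regular, and $\alpha$ is restriction to the main tokens.

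**Example Cont.** The place $\mathit{bridge}$ gets a chain of two forks, and each $\mathit{chan}_j$ gets a chain of one. Before the truck can cross, each boat must dock and its chain must close. The chain of $\mathit{bridge}$ can then open, starting from its far end. ∎

## 5. Token Tasks

We now want to represent places by facts, and an arc $p\to q$ by an action with precondition $p$ and effect $q$. Such an action does not erase $p$. Nor does it check whether writing $q$ destroys the record of another token. We show that the goal makes up for both defects.

A *token task* is a task together with disjoint sets of facts, one for each token, whose members are called places. Every action must satisfy two conditions:

- it has exactly one precondition, which is a place $p$;
- exactly one of its effects is a place $q$, and $q$ belongs to the same token as $p$.

A *configuration* is a partial state consisting of exactly one place of each token. The goal of a token task must be a configuration.

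The transition system $T(\Pi)$ has the configurations as its states. An action as above moves $C$ to $(C\setminus\{p\})\cup\{q\}$, provided that $p\in C$ and that none of its effects clashes with a fact of $C\setminus\{p\}$.

**Lemma 5.** Let $\Pi$ be a token task.

(a) The actions along a path of $T(\Pi)$ from a configuration $C\subseteq I$ to $G$ form a plan.

(b) Every plan has a subsequence that labels such a path.

Thus each effect acts as a test: a move is forbidden if it would overwrite another token.

The initial state must assign every variable, so it may contain several places of one token. The following definition takes this into account. Let $\Phi$ be a fork system with states $D_0$ and $D_*$. A token task $\Pi$ *realizes* $\langle\Phi,D_0,D_*\rangle$ *with cost $c$* if there is a refinement mapping $(\gamma,\alpha)$ of cost $c$ from $\Phi$ to $T(\Pi)$ such that:

1. $\gamma(D_0)\subseteq I$ and $G=\gamma(D_*)$;
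2. every configuration $C\subseteq I$ is regular, and $\alpha(C)$ agrees with $D_0$ on the main tokens.

Our two realizations have the following part in common.

- Each link becomes a Boolean variable whose two facts are the two linked places.
- Each main place or out-place that is in no link gets its own Boolean variable. The other fact of this variable is *blank*, meaning that it is not a place.
- Each arc $p\to q$ of a main token becomes an action with precondition $p$ and effect $q$.
- In $I$, each of these variables has its fact from $D_0$, if there is one. Otherwise a link variable has an out-place, and any other variable has its blank fact.

Every configuration then respects the links, and the only main places in $I$ are those of $D_0$. It remains to implement the in-places.

## 6. Forks with Three Values

For each fork $(s,r,r')$, introduce three variables $x_1,x_2,x_3$ with domain $\{s,r,r'\}$. A token $t$ of the fork has four places: $\mathrm{out}(t)$ and the facts $x_1=t$, $x_2=t$, $x_3=t$. We say that $t$ is *on* $x_i$ if its place is $x_i=t$, and that it is inside if it is on some $x_i$. The arcs are
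$$\begin{array}{ll}
\text{stem:} & \mathrm{out}\to x_1\to x_2\to x_3\to\mathrm{out},\\[2pt]
\text{each prong:} & \mathrm{out}\to x_3\to x_2\to x_1\to\mathrm{out},\quad\text{and}\quad x_1\to x_3.
\end{array}$$
Each arc becomes an action whose only precondition is its tail and whose only effect is its head.

The stem and the prongs thus use a single-lane road in opposite directions. If the stem and a prong both enter, neither can ever leave. The extra arc $x_1\to x_3$ lets the two prongs circulate, so that either one can leave while the other stays.

For a state $D$ of $\Phi$, obtain $\gamma(D)$ by replacing $\mathrm{in}(s)$, $\mathrm{in}(r)$ and $\mathrm{in}(r')$ by $x_1=s$, $x_1=r$ and $x_2=r'$ respectively. The goal is $\gamma(D_*)$. Initially $(x_1,x_2,x_3)=(s,s,s)$ if the stem is inside in $D_0$, and $(x_1,x_2,x_3)=(r,r',r)$ otherwise. Call the resulting task $\Pi_3$.

**Theorem 6.** $\Pi_3$ is in $\mathcal P(1,1,3)$ and realizes $\langle\Phi,D_0,D_*\rangle$ with cost 8.

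## 7. Forks with Two Effects

For each token $t$ of a fork, introduce a Boolean variable $y_t$, and let $\mathrm{in}(t)$ be the fact $y_t=1$. The fact $y_t=0$ is not a place. By Lemma 5, adding it as a second effect forbids a move while $t$ is inside. The six actions of a fork are as follows.

| Token | Precondition | First effect | Second effect |
|---|---|---|---|
| $s$ | $\mathrm{out}(s)$ | $\mathrm{in}(s)$ | $y_r=0$ |
| $s$ | $\mathrm{in}(s)$ | $\mathrm{out}(s)$ | $y_{r'}=0$ |
| $r$ | $\mathrm{out}(r)$ | $\mathrm{in}(r)$ | $y_s=0$ |
| $r$ | $\mathrm{in}(r)$ | $\mathrm{out}(r)$ | none |
| $r'$ | $\mathrm{out}(r')$ | $\mathrm{in}(r')$ | none |
| $r'$ | $\mathrm{in}(r')$ | $\mathrm{out}(r')$ | $y_s=0$ |

The stem has two conflicts to enforce, but room for only one extra test on entry. It therefore checks $r$ on the way in and $r'$ on the way out. The second conflict can be violated, but then both tokens are trapped.

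Initially $y_t=1$ exactly when $t$ is inside in $D_0$. The goal is $D_*$. Call the resulting task $\Pi_2$.

**Theorem 7.** $\Pi_2$ is in $\mathcal P(1,2,2)$ and realizes $\langle\Phi,D_0,D_*\rangle$ with cost 1.

## 8. Complexity and Plan Length

In this section, $\mathcal K$ is any one of the classes $\mathcal P(1,1,3)$, $\mathcal P(1,2,2)$ and $\mathcal P^+(1,3)$. Combining the refinements gives the following.

**Theorem 8.** Let $\Gamma$ be a conflict system with $N$ places, $M$ conflicts and at most $\Delta$ conflicts per place, and let $C_0,C_*$ be states of $\Gamma$. One can construct in polynomial time a task $\Pi\in\mathcal K$ with $O(N+M)$ variables such that
$$\mathrm{dist}(C_0,C_*)\;\le\;\mathrm{len}(\Pi)\;\le\;8(6\Delta+1)\cdot\mathrm{dist}(C_0,C_*).$$
If every place has at most two incoming and two outgoing arcs, then every variable of $\Pi$ is mentioned by at most eight actions.

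With Theorem 3, it follows that these classes can express any planning task.

**Theorem 9.** Every task $\Pi$ can be transformed in polynomial time into a task $\Pi'\in\mathcal K$ with
$$\mathrm{len}(\Pi)+1\;\le\;\mathrm{len}(\Pi')\;\le\;c\cdot(\mathrm{len}(\Pi)+1),$$
where $c$ is polynomial in the size of $\Pi$.

Our main result follows, and it holds even for very sparse tasks.

**Theorem 10.** Plan existence is PSPACE-complete for each of $\mathcal P(1,1,3)$, $\mathcal P(1,2,2)$ and $\mathcal P^+(1,3)$, even if every variable is mentioned by at most eight actions. So is the existence of a plan of length at most a given number written in binary.

Plan existence for $\mathcal P(2,1,2)$ is PSPACE-complete [10]. Since the classes grow with $p$, $e$ and $d$, we obtain:

**Corollary 11.** For all $p,e\ge1$ and $d\ge2$ with $(p,e,d)\ne(1,1,2)$, plan existence for $\mathcal P(p,e,d)$ is PSPACE-complete.

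We can also bound plan length from below without any complexity assumption.

**Theorem 12.** For every $n\ge1$, the class $\mathcal K$ contains a solvable task with $O(n)$ variables whose shortest plan has length at least $2^n$.

This remains true if the goal must be a complete state, as in [8]: take the last state of a shortest plan as the goal. So the polynomial bound conjectured for $\mathcal P(1,1,2)$ fails as soon as a third value or a second effect is allowed.

Finally, $T(\Pi_3)$ can be read as a multi-agent pathfinding problem in which each agent has its own road map.

**Corollary 13.** Suppose that each agent has its own directed graph on part of a common vertex set, and that a move sends one agent along one of its arcs to a vacant vertex. Reachability between two given placements is PSPACE-complete, even if every vertex belongs to the graphs of at most three agents.

## 9. Related Work

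The classification by numbers of preconditions and effects is due to Bylander [6]. Bäckström et al. [3] determined its parameterized complexity, with plan length as the parameter. Their table for length-bounded SAS⁺ planning has four entries whose classical complexity is given only as NP-hard. One follows from [10], and Theorem 10 settles the other three.

The closest recent work is that of Edelkamp et al. [8] on $\mathcal P(1,1,2)$. They compute the longest shortest plans for up to six variables and relate the problem to Petri nets and multi-agent pathfinding. They also trace each goal literal backwards through a plan. Lemma 5 uses the same idea, which is a form of goal regression and also underlies Bylander's polynomial algorithm for one precondition and a bounded number of goals. We give each token its own facts so that the traces can never merge.

Our refinement mappings resemble those of Banihashemi et al. [5], who do not consider these complexity questions. Their account of monitoring imposes a constraint under which every executable low-level sequence is a prefix of a sequence of intended programs. Our low-level systems have no such property, and (R3) takes its place. Condition (R2) is the familiar simulation up to stuttering of Abadi and Lamport [1]. Measuring a translation by its effect on plan length, as in Theorem 9, follows Nebel [11].

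A fork expresses the same constraint as the AND vertex of Hearn and Demaine's nondeterministic constraint logic [9]. What is new is its implementation by actions with one precondition. Subway Shuffle [7] is a related PSPACE-complete puzzle with colored tokens. Its hardness does not transfer directly, because it forbids a token to enter a vertex held by the same color, whereas an action may always overwrite a fact with itself.

Head-on deadlocks are a standard device in work on robot coordination. Abrahamsen et al. [2] study robots on fixed paths with non-blocking targets. They prove NP-hardness when three paths may share a vertex, and give an efficient algorithm when only two may. Nebel [12] showed that pathfinding is NP-complete when all agents use the same directed graph. Corollary 13 shows that separate graphs make it PSPACE-complete.

## 10. Conclusion

We have shown that actions with a single precondition have the full power of classical planning, given either two effects or variables with three values. In both cases, a constraint that no action can test is enforced by making its violation permanent.

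Two cases remain open: $\mathcal P(1,1,2)$ and $\mathcal P^+(1,2)$. Our constructions do not reach them. In both of our forks, some move can be blocked by two different places, while in a token task from either open class a move can be blocked by at most one. We do not know whether this restriction forces shortest plans to have polynomial length.

## Appendix A. Proofs

### A.1 Refinement Mappings

**Proof of Lemma 2.** (a) By (R3), a path from $l$ to $l'$ has only regular states. By (R2), its image under $\alpha$ becomes a path of $H$ once consecutive repetitions are removed. This gives the first inequality. The second follows by concatenating the paths given by (R1).

(b) Let $(\gamma_1,\alpha_1)$ go from $H$ to $J$, and let $(\gamma_2,\alpha_2)$ go from $J$ to $L$. Put $\gamma=\gamma_2\circ\gamma_1$ and $\alpha=\alpha_1\circ\alpha_2$, the latter wherever it is defined. Then $\alpha(\gamma(h))=h$. Conditions (R1) and (R2) follow by applying them twice.

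For (R3), take a path of $L$ whose ends are in the domain of $\alpha$. All its states are in the domain of $\alpha_2$. Up to repetitions, their images form a path of $J$ whose ends are in the domain of $\alpha_1$. Hence all these images are in the domain of $\alpha_1$. □

**Proof of Theorem 3.** The conflict system has the following tokens.

- A *control* token has a place $\mathit{idle}$ and, for each action $a$, places $a^0,a^1,a^2$. Its arcs are $\mathit{idle}\to a^0\to a^1\to a^2\to\mathit{idle}$.
- Each variable $v$ has a token with a *plain* place $(v,d)$ and a *transitional* place $(v,d)^+$ for each value $d$. Its arcs are $(v,d')\to(v,d)^+\to(v,d)$ for $d'\ne d$.

The conflicts are:

- $a^0$ with each plain place that clashes with a fact of $\mathrm{pre}(a)$;
- $a^2$ with each plain place that clashes with a fact of $\mathrm{eff}(a)$;
- $(v,d)^+$ with every control place, except those $a^1$ for which $(v,d)\in\mathrm{eff}(a)$.

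Let $\gamma(s)=s\cup\{\mathit{idle}\}$. If the control token is not on any $a^1$, all other tokens are on plain places, and we let $\alpha$ return these places. If it is on $a^1$, the tokens of the variables not affected by $a$ are on plain places. We then let $\alpha$ return these places together with $\mathrm{eff}(a)$. So $\alpha$ is total, $\alpha(\gamma(s))=s$, and (R3) is trivial.

For (R1), suppose that $a$ is applicable in $s$. Move the control token through $a^0$ to $a^1$. Send each variable that must change to its new value in two moves. Then move the control token through $a^2$ to $\mathit{idle}$. No conflict arises, and at most $2|V|+4$ moves are used.

For (R2), every arc of a variable token has a transitional endpoint. So that token moves only while the control token is on some $a^1$ with $a$ affecting the variable, and such a move does not change $\alpha$. The moves $\mathit{idle}\to a^0$ and $a^2\to\mathit{idle}$ do not change $\alpha$ either. Neither does $a^1\to a^2$, because the conflicts of $a^2$ ensure that $\mathrm{eff}(a)$ holds. Finally, at $a^0$ the conflicts ensure that $\mathrm{pre}(a)$ holds, so $a^0\to a^1$ is mapped to an application of $a$. □

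### A.2 Fork Systems

**Proof of Theorem 4.** We first show that the restriction of a state of $\Phi(\Gamma)$ to the main tokens is a state of $\Gamma$. Suppose that $p$ is occupied and has a nonempty chain. The link at $p$ forces $s_1$ inside. If $s_i$ is inside, then $r_i$ and $r_i'$ are outside, and the link at $\mathrm{out}(r_i')$ forces $s_{i+1}$ inside when $i<k$. So the chain of $p$ is open. If $q$ conflicted with $p$ and were also occupied, its chain would be open too. Both places of the link for $\{p,q\}$ would then be occupied, which is impossible.

Hence $\alpha$ is total, and (R3) holds. A move of a fork token does not change $\alpha$, and a move of a main token is mapped to a move of $\Gamma$. This gives (R2).

For a state $C$ of $\Gamma$, let $\gamma(C)$ extend $C$ by making the chain of $p$ open if $p\in C$, and closed otherwise. The conflicts inside forks and the links of types 1 and 2 are respected by the definitions of open and closed. The links of type 3 are respected because $C$ has no conflict. So $\gamma(C)$ is a state.

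Suppose that $p$ is unoccupied, its chain is closed, and the chains of all places conflicting with $p$ are closed. We can then open the chain of $p$ in $3k$ moves. For $i=k,k-1,\dots,1$:

1. Move $r_i$ outside. Its link partner is free, since it belongs to a prong of a closed chain.
2. Move $r_i'$ outside. It has no link partner if $i=k$, and otherwise $s_{i+1}$ is already inside.
3. Move $s_i$ inside.

All these arcs are reversible. So the reverse sequence closes an open chain whenever $p$ is unoccupied and the chains of the conflicting places are closed.

Now let a move $C\to C'$ of $\Gamma$ use the arc $p\to q$. No place conflicting with $p$ or $q$ is occupied in $C$ or $C'$, so the chains of all such places are closed. Open the chain of $q$, move the token, and close the chain of $p$. This leads from $\gamma(C)$ to $\gamma(C')$ in at most $6\Delta+1$ moves, proving (R1). □

### A.3 Token Tasks

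**Proof of Lemma 5.** (a) By induction along the path, the current configuration is contained in the current planning state. Indeed, the next action is applicable because its precondition is in the configuration. It makes $q$ true and falsifies no place of another token in the configuration.

(b) Let $a_1,\dots,a_\ell$ be a plan with states $s_0,\dots,s_\ell$. We define configurations $C_i\subseteq s_i$ backwards, starting with $C_\ell=G$. Let $a_i$ have precondition $p$, and let $q$ be the unique place among its effects.

Consider a fact $f\in C_i\setminus\{q\}$. If $a_i$ affected the variable of $f$, then $f$ would be an effect of $a_i$, since $f\in s_i$. This is impossible because $f$ is a place other than $q$. So $a_i$ affects no variable of $C_i\setminus\{q\}$, and $C_i\setminus\{q\}\subseteq s_{i-1}$.

If $q\notin C_i$, put $C_{i-1}=C_i$ and drop $a_i$. If $q\in C_i$, put $C_{i-1}=(C_i\setminus\{q\})\cup\{p\}$. This set has one place of each token and is contained in $s_{i-1}$, so it is a configuration. By the preceding paragraph, $a_i$ moves it to $C_i$. The actions that were kept therefore label a path from $C_0\subseteq I$ to $G$. □

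### A.4 Realizing Forks

**Proof of Theorem 6.** By construction, $\Pi_3$ is a token task in $\mathcal P(1,1,3)$. In $T(\Pi_3)$, a token can follow an arc exactly when no other token has its place on the variable of the head.

Call a configuration regular if no fork has both its stem and a prong inside. For a regular configuration, let $\alpha$ replace each place $x_i=t$ by $\mathrm{in}(t)$. The result is a state of $\Phi$, since all configurations respect the links. In a state of $\Phi$, the places $\mathrm{in}(s)$ and $\mathrm{in}(r)$ are not both occupied. So $\gamma(D)$ is a configuration, and $\alpha(\gamma(D))=D$.

*(R2).* A move between two variables $x_i$ does not change $\alpha$. Any other move between regular configurations is mapped to a move along an arc of $\Phi$.

*(R3).* Call a configuration *jammed* if, in some fork, the stem is on $x_i$ and a prong is on $x_j$ with $i<j$. A jammed configuration is not regular.

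There are two ways to leave the regular configurations. The stem may enter $x_1$ while a prong is inside, necessarily on $x_2$ or $x_3$. Or a prong may enter $x_3$ while the stem is inside, necessarily on $x_1$ or $x_2$. Both produce a jam.

A jam persists. Since $i\le2$, the only arc of the stem leads to $x_{i+1}$, and it can be used only if $i+1<j$. Since $j\ge2$, the only arc of that prong leads to $x_{j-1}$, and it can be used only if $j-1>i$. Moves of other tokens do not affect these two. Hence a path that leaves the regular configurations never returns to them.

*(R1).* Suppose that the stem is outside. A single prong inside can reach any $x_i$ in at most two moves along $x_3\to x_2\to x_1\to x_3$. If both prongs are inside, write $(i,j)$ when $r$ is on $x_i$ and $r'$ is on $x_j$. Then
$$(1,2)\to(3,2)\to(3,1)\to(2,1)\to(2,3)\to(1,3)\to(1,2)$$
is a cycle of moves through all six arrangements. So any arrangement reaches any other in at most five moves.

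Now consider a move $D\to D'$ of $\Phi$. If its head is a main place or an out-place, then no other token occupies that variable, because $D'$ respects the links. There are five cases.

- A main token moves. This takes one move.
- A stem enters. Both prongs are outside, so it moves to $x_1$.
- A stem leaves. Both prongs are outside, so it passes through $x_2$ and $x_3$ and leaves, in three moves.
- A prong enters. The stem is outside, and $x_3$ is vacant in $\gamma(D)$. The prong moves to $x_3$, and at most five more moves reach $\gamma(D')$.
- A prong leaves. The stem is outside. At most five moves bring the prong to $x_1$, one takes it outside, and at most two restore the other prong.

Each case takes at most eight moves.

*Initial state.* Inspection gives $\gamma(D_0)\subseteq I$. In each fork, either all three variables $x_i$ initially have the value $s$, or none does. So every configuration contained in $I$ is regular. Its main places are those of $D_0$, by the common part of the construction. □

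**Proof of Theorem 7.** The second effects are not places, so $\Pi_2$ is a token task, and it is in $\mathcal P(1,2,2)$. Call a configuration regular if it is a state of $\Phi$, and let $\gamma$ and $\alpha$ be the identity on these. Condition (R2) is immediate.

*(R1).* Consider a move of $\Phi$. Its first effect clashes with no other token, because the resulting state respects the links. A second effect $y_u=0$ occurs only on an arc of a token $t$ such that $\mathrm{in}(t)$ conflicts with $\mathrm{in}(u)$. The token $t$ is inside either before or after the move, so $u$ is outside. Hence the move is also a move of $T(\Pi_2)$.

*(R3).* Every configuration respects the links, so a first violation occurs within a fork. The stem cannot enter while $r$ is inside, and $r$ cannot enter while the stem is inside. So a move out of the regular configurations must leave $s$ and $r'$ both inside. The only action available to $s$ then has the effect $y_{r'}=0$, and the only action available to $r'$ has the effect $y_s=0$. Neither token can ever move again, so all later configurations are irregular.

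*Initial state.* We have $D_0\subseteq I$, and the in-places and main places in $I$ are exactly those of $D_0$. So every configuration contained in $I$ is regular and has the required main places. □

### A.5 Complexity and Plan Length

**Proof of Theorem 8.** The system $\Phi=\Phi(\Gamma)$ has $2M$ forks. Let $D_0$ and $D_*$ be the images of $C_0$ and $C_*$ under the map $\gamma$ of Theorem 4. Let $\Pi$ be $\Pi_3$ or $\Pi_2$ for $\langle\Phi,D_0,D_*\rangle$. It has $O(N+M)$ variables and is computable in polynomial time.

By Lemma 2(b) and Theorems 4, 6 and 7, there is a refinement mapping $(\gamma,\alpha)$ of cost at most $8(6\Delta+1)$ from $\Gamma$ to $T(\Pi)$. It satisfies $\gamma(C_0)\subseteq I$ and $\gamma(C_*)=G$. Moreover, $\alpha(C)=C_0$ for every configuration $C\subseteq I$.

The upper bound now follows from Lemmas 2(a) and 5(a). For the lower bound, Lemma 5(b) turns any plan into a path, no longer than the plan, from some configuration $C\subseteq I$ to $G$. By Lemma 2(a), that path has length at least $\mathrm{dist}(C_0,C_*)$.

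For $\mathcal P^+(1,3)$, start from $\Pi_3$ and introduce one atom for each fact. Each action requires the atom of its precondition, adds the atom of its effect, and deletes the at most two other atoms of the affected variable. Initially, exactly the atoms of $I$ are true, and the goal requires the atoms of $G$. Exactly one atom of each original variable is then always true, so the two tasks have the same plans.

For the last claim, we count the actions that mention a variable. An out-place occurs in two actions and a main place in at most four, so each variable of the common part is mentioned by at most six. In $\Pi_3$, each $x_i$ is mentioned by two actions of the stem and at most three of each prong. In $\Pi_2$, each $y_t$ is mentioned by at most four actions. In the positive encoding, an atom is mentioned only by actions that mentioned its original variable. □

**Proof of Theorem 9.** Add a Boolean variable $z$ and an action with precondition $G$ and effect $I\cup\{z=1\}$. The distance from $I\cup\{z=0\}$ to $I\cup\{z=1\}$ is then $\mathrm{len}(\Pi)+1$. Indeed, any path between them uses the new action, and the part before its first use is a plan for $\Pi$. Conversely, a plan followed by the new action is such a path.

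Apply Theorem 3 and Lemma 2(a) to these two states, and then apply Theorem 8. The number $\Delta$ is at most the number of places, which is polynomial in the size of $\Pi$. □

**Proof of Theorem 10.** Membership was noted in Section 2. Hardness follows from Theorem 9 and the PSPACE-hardness of STRIPS planning [6].

To bound the number of actions per variable, we use instead the following result of Hearn and Demaine [9]. Consider a cubic graph with edge weights, in which the weights at each vertex are $1,1,2$ or $2,2,2$. An orientation is *legal* if every vertex has incoming weight at least 2. It is PSPACE-complete to decide whether one given legal orientation can be turned into another by reversing one edge at a time, keeping the orientation legal.

Build a conflict system as follows.

- Each edge is a token whose two places are its orientations, with arcs in both directions.
- At a vertex with weights $1,1,2$, the outward orientation of the heavy edge conflicts with the outward orientation of each light edge.
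- Each vertex with weights $2,2,2$ gets a *witness* token with one place per incident edge and all six arcs. The place for an edge conflicts with the outward orientation of that edge.

The orientations that extend to states are exactly the legal ones. Two states with the same orientation are connected by moves of witnesses. Suppose that a legal reversal turns an edge away from a vertex with a witness. Some other edge points towards that vertex both before and after the reversal, and the witness can be moved there first. Hence one orientation reaches another exactly when any state extending the first reaches any state extending the second.

Every place has at most two incoming and two outgoing arcs, so Theorem 8 gives hardness with at most eight actions per variable. For the length-bounded problem, take the number of states of the task as the bound. □

**Proof of Theorem 12.** Take tokens $1,\dots,n$. Each has places $0,\dots,6$, with arcs in both directions between consecutive numbers. For $i\ge2$:

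- places 1 and 5 of token $i$ conflict with every place of token $i-1$ except 6;
- place 3 of token $i$ conflicts with every place of token $i-1$ except 0.

There are $O(n)$ places and conflicts. Let $C_0$ put all tokens on 0, and let $C_*$ put all tokens on 6. Call 0 and 6 the *ends*.

*The distance is finite.* Suppose that tokens $1,\dots,i$ are at ends and that token $i+1$, if it exists, is on an even place. We claim that token $i$ can be taken to either end by moving only tokens $1,\dots,i$, leaving all of them at ends. This is clear for $i=1$. For $i\ge2$, whenever token $i$ is on an even place, use the induction hypothesis to take token $i-1$ to the end required by the next odd place. Then move token $i$ two steps. Applying the claim for $i=n,n-1,\dots,1$ reaches $C_*$.

*The distance is at least $2^n$.* Along a path, call a time interval a *traversal* of token $i$ if that token starts the interval at one end and finishes it at the other. During a traversal, a token $i\ge2$ visits places $1,3,5$ in this order or its reverse. At those times, token $i-1$ is on $6,0,6$. So the interval contains two traversals of token $i-1$ that share no move.

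A path from $C_0$ to $C_*$ is a traversal of token $n$. It therefore contains $2^{n-1}$ traversals of token 1 that share no move, each with at least six moves. Theorem 8 completes the proof. □

**Proof of Corollary 13.** Membership in PSPACE follows by guessing the moves one at a time. For hardness, take a conflict system from the proof of Theorem 10 and form $\Pi_3$ as in Theorem 8. Regard the variables as vertices and the tokens as agents. Each token has at most one place on each variable, and each variable carries at most three places. The moves of $T(\Pi_3)$ are exactly the moves of one agent to a vacant vertex. By Lemma 2(a), $\gamma(C_*)$ is reachable from $\gamma(C_0)$ if and only if $C_*$ is reachable from $C_0$. □
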